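\documentclass{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}

\begin{document}

\title[A short proof of the super hard Lefschetz action]{A short proof of the super hard Lefschetz action on manifolds with special holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leung and Li attached a Lie superalgebra bundle to every Riemannian manifold defined over a normed algebra $\K$. For associative $\K$ they showed that it acts on differential forms at the level of symbols. We prove their theorem by evaluating at a covector, which reduces it to the Clifford relations. For K\"ahler and hyperk\"ahler manifolds we obtain the exact operator identities from $d^2=(d^*)^2=0$ by a separation of variables, with no case analysis.
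\end{abstract}

\maketitle

\section{Introduction}

Behind the hard Lefschetz theorem lies a system of identities among operators on the differential forms of a K\"ahler manifold (see e.g. \cite{GH}). They say that the Lefschetz $\mathfrak{sl}(2,\R)$, the operators $d,d^c,d^*,(d^c)^*$ and the Laplacian $\Delta$ span a Lie superalgebra in which $\Delta$ is central. Verbitsky \cite{V1} found that $\mathfrak{sl}(2,\R)$ grows to $\so(4,1)$ on a hyperk\"ahler manifold. Figueroa-O'Farrill, K\"ohl and Spence \cite{FKS} derived both actions from supersymmetric sigma models.

Leung and Li \cite{LL} placed these results in one family, indexed by the normed algebras $\K=\R,\C,\HH,\OO$. They work on the $\K$-manifolds of \cite{L1}, whose holonomy lies in $O(n)$, $U(n)$, $Sp(n)Sp(1)$ or $Spin(7)$ respectively, and they regard forms as spinors of $T\oplus T^*$. Our purpose is to give a simpler proof of their main theorem, with the same operators. Their orientation hypothesis will not be needed.

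\begin{thm}[{\cite[Theorems 1.1 and 3.14]{LL}}]\label{main}
Every $\K$-manifold $M$ carries a natural bundle $E^{\su}$ of Lie superalgebras with fiber
$$\su_\K(1,1)_{sup}=\su_\K(1,1)\oplus\K^{1,1}\oplus\R .$$
If $\K\neq\OO$, there is a natural map $\Psi$ from sections of $E^{\su}$ to differential operators of order at most two on $\Omega^\bullet(M)$, and its symbol
$$\sigma\circ\Psi:\Gamma(E^{\su})\longrightarrow \mathrm{Symb}({\textstyle\bigwedge^\bullet T^*,\bigwedge^\bullet T^*})$$
is an injective homomorphism of Lie superalgebras.
\end{thm}

We also prove its exact form, which contains the K\"ahler and hyperk\"ahler identities.

\begin{thm}[{\cite[Theorem 3.12]{LL}}]\label{exact}
Suppose the holonomy of $M$ lies in $O(n)$, $U(n)$ or $Sp(n)$, and let $\K=\R,\C$ or $\HH$ accordingly. Then $\Psi$ itself, restricted to constant sections, is a faithful action of $\su_\K(1,1)_{sup}$ on $\Omega^\bullet(M)$.
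\end{thm}

The proofs in \cite{LL} use an auxiliary superalgebra bundle and an embedding into it (Lemma 2.7 there, whose proof is omitted), a commutator formula for variable sections (Proposition 3.5), and a symbol computation in coordinates (Proposition 3.7). The exact anticommutators are then found in four cases (Proposition 3.8), and the centrality of $\Delta$ needs a further decomposition. The short proof of the K\"ahler case by Ornea and Verbitsky \cite[Theorem 2.15]{OV}, which follows \cite{V2}, also obtains the anticommutators one at a time from the Jacobi identity.

Two observations replace these steps.
\begin{enumerate}
\item The odd elements of $E^{\su}$ can be defined as maps $T^*\to T\oplus T^*$, on which the even elements act by composition. Evaluation at a covector is then a homomorphism to the Clifford algebra of $T\oplus T^*$, and this homomorphism is $\sigma\circ\Psi$. So Theorem \ref{main} requires no commutator of differential operators.
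\item The positive and negative halves of $T\oplus T^*$ can be rotated independently, by unit elements $a$ and $b$ of $\K$. This turns $d^2=(d^*)^2=0$ into an equation whose left side depends only on $a$ and whose right side depends only on $b$. Both sides must then equal $\Delta$, and Theorem \ref{exact} follows.
\end{enumerate}

The spinorial construction of the operators is due to Leung and Li, and the identity \eqref{conf} used in (1) also occurs in their symbol computation. The two Dirac operators on forms and their separate rotations are familiar from Michelsohn's work \cite{M} and from supersymmetric quantum mechanics \cite{FGR}. The diagonal rotation gives the classical description of $d^c$ as a conjugate of $d$, and Slupinski \cite{S} obtained integrated Hodge identities uniformly for the three associative geometries. We do not know an earlier source for the separation of variables in (2). No result of these papers is used in our proofs.

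Section 2 constructs the bundle, and section 3 proves both theorems. The remaining sections are not needed for them. Section 4 shows that the semi-flat extension stated in \cite{LL} fails on the space of all forms, and proves it on invariant forms. The appendix identifies the usual operators and corrects two statements of \cite{LL} about $\OO$.

\section{Lie superalgebra bundles on $\K$-manifolds}

In this section we recall the definitions from \cite{L1,LL} and build $E^{\su}$ out of endomorphisms of the tangent bundle $T$. Throughout, the metric identifies $T^*$ with $T$.

\subsection{$\K$-manifolds and their scalars}
Let $V=\K^n$, with $n=1$ if $\K=\OO$, and let $R_a$ denote right multiplication by $a\in\K$. Polarizing $|\xi a|^2=|\xi|^2|a|^2$ in $a$ gives
\begin{equation}\label{norm}
\langle \xi a,\xi b\rangle=\langle a,b\rangle|\xi|^2,\qquad \xi\in V.
\end{equation}
In particular $R_a$ is skew for $a\in\mathrm{Im}\,\K$.

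\begin{defn}
The group $G_\K$ consists of the linear isometries $\phi$ of $V$ for which some $\theta\in SO(\K)$ satisfies $\phi R_a\phi^{-1}=R_{\theta(a)}$ for all $a$. A \emph{$\K$-manifold} is a Riemannian manifold with holonomy in $G_\K$.
\end{defn}

A $\K$-manifold thus has \emph{adapted frames} $V\cong T_p$, any two of which differ by an element of $G_\K$. The space $\{R_a: a\in\K\}$ is the same in all of them, so it defines a subbundle $\mathcal K\subset\mathrm{End}(T)$.

\subsection{The fiber $\su_\K(1,1)_{sup}$}
Let $q$ be a symmetric bilinear form on $U$ and let $\mathfrak a\subset\so(U,q)$ be a Lie subalgebra. We write $\mathfrak a_{sup}=\mathfrak a\oplus U\oplus\R$ for the Lie superalgebra in which $U$ is odd, $\R$ is central, and
$$[x,y]=xy-yx,\qquad [x,u]=xu,\qquad [u,v]=-2q(u,v)$$
for $x,y\in\mathfrak a$ and $u,v\in U$.

The space $\K^{1,1}$ is $\K^2$ with the form
\begin{equation}\label{q}
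q(u,v)=\tfrac12\big(\langle u_1,v_2\rangle+\langle u_2,v_1\rangle\big).
\end{equation}
The traceless $2\times2$ matrices $(R_{a_{ij}})$ generate a Lie algebra $\mathfrak{sl}(2,\K)$ of real operators on $\K^2$ (cf. \cite{B}). Its $q$-skew elements form $\su_\K(1,1)$.

\subsection{The bundle $E^{\su}$}
Let $W=T\oplus T$, with the form $Q$ given by the formula \eqref{q}.

\begin{prop}\label{bundle}
A $\K$-manifold carries a natural Lie superalgebra bundle $E^{\su}=E_0\oplus E_1\oplus\R$ with fiber $\su_\K(1,1)_{sup}$.
\end{prop}

\begin{proof}
Let $E_0\subset\so(W)$ consist of the skew elements of the Lie algebra generated by the traceless $2\times 2$ matrices over $\mathcal K$. In an adapted frame, $W_p=(\K^{1,1})^n$ and $E_0$ is $\su_\K(1,1)$ acting diagonally. If $\K=\OO$, then $n=1$ and we take $(E_1,q)=(W,Q)$.

If $\K$ is associative, take $E_1=\mathcal K\oplus\mathcal K\subset\mathrm{Hom}(T,W)$. In an adapted frame, $u\in\K^{1,1}$ is the map $u(\xi)=(\xi u_1,\xi u_2)$. Since $R_bR_a=R_{ab}$, every $x\in E_0$ is a matrix over $\mathcal K$, and its action on $\K^{1,1}$ is composition of maps. Together with \eqref{norm}, this gives
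\begin{align}
(xu)(\xi)&=x\big(u(\xi)\big),\label{comp}\\
q(u,v)|\xi|^2&=Q\big(u(\xi),v(\xi)\big).\label{conf}
\end{align}
The right sides do not involve the frame, so the brackets are globally defined.
\end{proof}

For associative $\K$, a change of frame acts on $\K^{1,1}$ by $\theta\oplus\theta$, so this is the associated bundle of \cite{LL}. For $\K=\OO$ see section \ref{oct}.

\section{Lie superalgebra actions on forms}

From now on $\K$ is associative. We put $\mathcal S=\bigwedge^\bullet T^*$ and $\{A,B\}=AB+BA$.

\subsection{Spin action}
For $w=(X,\xi)\in W$ and $x\in\so(W)$, define endomorphisms of $\mathcal S$ by
$$c(w)=\xi\wedge{}-i_X,\qquad \rho_x=\tfrac14\sum_k c(w^k)\,c(xw_k),$$
where $w_k$ and $w^k$ are $Q$-dual bases. These are the usual Clifford and spin actions \cite{LM,G}. They satisfy
\begin{equation}\label{cliff}
\{c(w),c(w')\}=-2Q(w,w'),\quad [\rho_x,c(w)]=c(xw),\quad [\rho_x,\rho_y]=\rho_{[x,y]},
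\end{equation}
where the second and third relations each follow from the preceding one and the skewness of $x$. In other words,
$$\gamma:\so(W_p)_{sup}\longrightarrow\mathrm{End}(\mathcal S_p),\qquad (x,w,t)\longmapsto\rho_x+c(w)+t,$$
is a homomorphism of Lie superalgebras. The first two relations also show that $c$ and $\rho$ are injective.

\subsection{Operators of order zero, one and two}
Let $\nabla$ be the Levi-Civita connection and $e_j$ a local orthonormal frame.

\begin{defn}[\cite{LL}]
For a section $u$ of $\mathrm{Hom}(T,W)$, put $D_u=\sum_j c(u(e_j))\nabla_{e_j}$. For a section $(x,u,f)$ of $E^{\su}$, put
$$\Psi(x,u,f)=\rho_x+D_u-f\Delta .$$
\end{defn}

The standard formulas $d=\sum e_j\wedge\nabla_{e_j}$ and $d^*=-\sum i_{e_j}\nabla_{e_j}$ \cite[Chapter II, \S5]{LM} give
$$D_{(0,1)}=d,\qquad D_{(1,0)}=d^*,\qquad D_{(1,1)}^2=(d+d^*)^2=\Delta .$$

The space $\mathrm{Symb}(\mathcal S,\mathcal S)$ consists of the fiberwise polynomial maps $T^*\to\mathrm{End}(\mathcal S)$, with the pointwise supercommutator. As in \cite{LL}, the three terms of $\Psi$ are assigned the orders $0,1,2$, and $\sigma$ takes the symbol of each term in its own order. We normalize symbols by $\sigma(\nabla_X)(\xi)=\langle\xi,X\rangle$. The other common convention multiplies degree $k$ by $(\sqrt{-1})^k$, which respects all brackets.

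\subsection{Main results}

\begin{proof}[Proof of Theorem \ref{main}]
The bundle is given by Proposition \ref{bundle}. At $\xi\in T^*_p$, the symbol of $D_u$ is $c(u(\xi))$, and hence that of $\Delta=D_{(1,1)}^2$ is $c(\xi,\xi)^2=-|\xi|^2$. So the value of $\sigma\circ\Psi$ at $\xi$ is the composite
$$(x,u,f)\longmapsto\big(x,\,u(\xi),\,f|\xi|^2\big)\overset{\gamma}{\longmapsto}\rho_x+c(u(\xi))+f|\xi|^2 .$$
The first arrow is a homomorphism $E^{\su}_p\to\so(W_p)_{sup}$ by \eqref{comp} and \eqref{conf}, and the second is one by \eqref{cliff}. Thus $\sigma\circ\Psi$ is a homomorphism. It is injective because the three terms have different degrees in $\xi$, and $\rho$ and $c$ are injective.
\end{proof}

Now suppose the holonomy lies in $O(n)$, $U(n)$ or $Sp(n)$. These groups commute with every $R_a$. So each $R_a$ is a parallel endomorphism of $T$, and each element of $\su_\K(1,1)_{sup}$ is a parallel section of $E^{\su}$. These are the \emph{constant} sections.

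If $x$ is any parallel section of $\so(W)$, then $\rho_x$ and its fiberwise exponential commute with $\nabla$. The middle relation of \eqref{cliff} and its exponential therefore give
\begin{equation}\label{equiv}
[\rho_x,D_u]=D_{x\circ u},\qquad e^{\rho_x}D_u\,e^{-\rho_x}=D_{e^x\circ u}.
\end{equation}

\begin{prop}\label{square}
For every constant $u\in\K^{1,1}$ we have $D_u^2=q(u,u)\Delta$.
\end{prop}

\begin{proof}
The bundle $W$ is the orthogonal sum of two parallel copies $W_\pm=\{(\pm\xi,\xi)\}$ of $T$, on which $Q$ is $\pm$ the metric. Correspondingly, put $D^\pm_a=D_{(\pm a,a)}$ for $a\in\K$. Then $D_1^++D_1^-=2d$ and $D_1^+-D_1^-=2d^*$ have square zero.

For $\alpha,\beta\in\mathrm{Im}\,\K$, let $x$ act as $R_\alpha$ on $W_+$ and as $R_\beta$ on $W_-$. It is a parallel section of $\so(W)$. By \eqref{equiv}, conjugation by $e^{\rho_x}$ takes $D_1^+$ to $D^+_{e^\alpha}$ and $D_1^-$ to $D^-_{e^\beta}$. Every element of norm one in $\K$ has the form $\pm e^\alpha$, so
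$$(D_a^++D_b^-)^2=0=(D_a^+-D_b^-)^2\qquad\text{whenever } |a|=|b|=1 .$$
Subtracting and adding, we get
$$\{D_a^+,D_b^-\}=0,\qquad (D_a^+)^2=-(D_b^-)^2 .$$
In the last equation $a$ and $b$ are independent, so both sides equal $(D_1^+)^2=\Delta$. By scaling, $(D_a^++D_b^-)^2=(|a|^2-|b|^2)\Delta$ for all $a,b\in\K$. This is the assertion for the general element $u=(a-b,a+b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
By \eqref{cliff}, \eqref{equiv} and the polarization of Proposition \ref{square},
$$[\rho_x,\rho_y]=\rho_{[x,y]},\qquad [\rho_x,D_u]=D_{xu},\qquad \{D_u,D_v\}=2q(u,v)\Delta=\Psi([u,v]).$$
It remains to see that $\Delta$ is central. Each $D_u$ commutes with its own square $q(u,u)\Delta$, and the vectors with $q(u,u)\ne0$ span $\K^{1,1}$. Hence $[D_u,\Delta]=0$ for all $u$. Finally, for $u=(1,1)$,
\begin{equation}\label{central}
[\rho_x,\Delta]=[\rho_x,D_u^2]=\{D_{xu},D_u\}=2q(xu,u)\Delta=0,
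\end{equation}
because $x$ is skew. The action is faithful by Theorem \ref{main}.
\end{proof}

When $M$ is compact, the action preserves $\ker\Delta$ and so passes to $H^*(M)$ by the Hodge theorem.

\section{$\su_{\K'}(2,2)_{sup}$-actions on semi-flat manifolds}

Let $(\K,\K')$ be $(\C,\R)$ or $(\HH,\C)$. In \cite[Definition 4.1]{LL}, a $\K$-manifold is \emph{semi-flat} if its holonomy lies in $SO(n)\subset U(n)$ or in $U(n)\subset Sp(n)$ respectively. Regard $\K^{1,1}$ as a left $\K'$-vector space. Its traceless $q$-skew $\K'$-linear endomorphisms form the Lie algebra $\su_{\K'}(2,2)\supset\su_\K(1,1)$. According to \cite[Theorem 1.2]{LL}, the action of $\su_\K(1,1)_{sup}$ on the forms of a semi-flat manifold extends to $\su_{\K'}(2,2)_{sup}$. This cannot hold on all forms.

\begin{example}
Let $M=\C$ with the flat metric. Here $\su_\R(2,2)$ is the whole of $\so(\C^{1,1},q)$. After complexification, $\bar\partial=D_u$ and $\partial=D_v$ for nonzero vectors $u,v$ in the isotropic space $(0\oplus\C)\otimes_\R\C$. Since $q(u,v)=0$, some skew endomorphism takes $u$ to $v$. An extension of the action would thus give an operator $P$ with $[P,\bar\partial]=\partial$. Applying this to the function $z$ yields $dz=-\bar\partial(Pz)$. But a $\bar\partial$-exact form has no component of type $(1,0)$.
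\end{example}

On a semi-flat manifold, $(\K')^n\subset\K^n$ and its orthogonal complement define a parallel splitting $T=T'\oplus T''$. Call a form $\varphi$ \emph{invariant} if $\nabla_X\varphi=0$ for all $X\in T''$, in analogy with the torus-invariant forms of \cite{L2}.

\begin{thm}
On a semi-flat $\K$-manifold, the action of $\su_\K(1,1)_{sup}$ preserves the invariant forms. On them it extends to an action of $\su_{\K'}(2,2)_{sup}$ by operators of order at most two.
\end{thm}

\begin{proof}
Let $x\in\su_{\K'}(2,2)$ act diagonally on $W_p=(\K^{1,1})^n$. Being $\K'$-linear, it commutes with the holonomy and satisfies \eqref{comp} for $\xi\in T'$. In particular $\rho_x$ is parallel and preserves invariant forms.

Let $\varphi$ be invariant and $X\in T''$. As $T''$ is parallel, $\nabla^2_{Y,X}\varphi=0$ for every $Y$. For $Y\in T'$ the curvature $R(X,Y)$ vanishes, since $\langle R(X,Y)A,B\rangle=\langle R(A,B)X,Y\rangle=0$. Hence $\nabla^2_{X,Y}\varphi=0$ for $Y$ in either summand, and
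$$\nabla_XD_u\varphi=\sum_j c(u(e_j))\nabla^2_{X,e_j}\varphi=0 .$$
So the $D_u$, and with them $\Delta$, preserve invariant forms.

On such forms only a frame of $T'$ contributes to $D_u$, so \eqref{equiv} gives $[\rho_x,D_u]=D_{xu}$. The other relations follow from \eqref{cliff}, Theorem \ref{exact} and the computation \eqref{central}.
\end{proof}

\section{Appendix}

\subsection{The usual Lefschetz operators}
Let $M$ be K\"ahler or hyperk\"ahler of real dimension $m$. Let $J=R_a$ for an imaginary unit $a$, and let $\omega=\langle J\cdot,\cdot\rangle$. The formula for $\rho$ sends
$$\begin{pmatrix}0&0\\ J&0\end{pmatrix},\qquad \begin{pmatrix}0&-J\\ 0&0\end{pmatrix},\qquad \begin{pmatrix}-1&0\\ 0&1\end{pmatrix}$$
to $L=\omega\wedge{}$, to its adjoint $\Lambda$, and to the operator $H$ equal to $p-m/2$ on $p$-forms. Also $D_{(0,a)}=d^c=\sqrt{-1}(\bar\partial-\partial)$ and $D_{(a,0)}=(d^c)^*$. For instance, \eqref{equiv} contains $[L,d^*]=d^c$, and Proposition \ref{square} contains $\{d^c,(d^c)^*\}=\Delta$.

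\subsection{The case $\K=\OO$}\label{oct}
A change of frame $\phi$ acts on our $E_1=W$ by $\phi\oplus\phi$, whereas \cite{LL} uses $\theta\oplus\theta$. The two agree for holonomy in $G_2$. For $Spin(7)$ the change is necessary, because $\theta\oplus\theta$ need not normalize $\su_\OO(1,1)\cong\so(8,1)$. Indeed, the strictly upper triangular elements form a seven-dimensional restricted root space, so their corner entries are exactly the $R_a$ with $a\in\mathrm{Im}\,\OO$. If $\theta R_a\theta^{-1}=R_b$, evaluation at $1$ gives $b=\theta(a)$. So a normalizing $\theta$ lies in $\mathrm{Aut}(\OO)=G_2$, while $\theta$ runs through all of $SO(7)$ as $\phi$ runs through $Spin(7)$.

Finally, \cite[Theorem 3.15]{LL} restates the symbol homomorphism for associative $\K$. For $\K=\OO$ it asserts the same for an enlarged superalgebra whose odd part is all of $\mathrm{Hom}(T,W)$. This last assertion is not part of Theorem \ref{main}, and it does not hold. It would make the symbol of every $D_u^2$ a multiple of $|\xi|^2$. But for $u=(\pi,\pi)$, with $\pi$ an orthogonal projection of rank one, that symbol is $-|\pi\xi|^2$.

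\begin{thebibliography}{99}

\bibitem{B} J. C. Baez, \emph{The octonions}, Bull. Amer. Math. Soc. \textbf{39} (2002), 145--205.

\bibitem{FKS} J. M. Figueroa-O'Farrill, C. K\"ohl and B. Spence, \emph{Supersymmetry and the cohomology of (hyper)K\"ahler manifolds}, arXiv:hep-th/9705161.

\bibitem{FGR} J. Fr\"ohlich, O. Grandjean and A. Recknagel, \emph{Supersymmetric quantum theory and (non-commutative) differential geometry}, arXiv:hep-th/9612205.

\bibitem{GH} P. Griffiths and J. Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem{G} M. Gualtieri, \emph{Generalized complex geometry}, D.Phil. thesis, Oxford, arXiv:math/0401221.

\bibitem{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Spin geometry}, Princeton University Press, 1989.

\bibitem{L1} N. C. Leung, \emph{Riemannian geometry over different normed division algebras}, J. Differential Geom. \textbf{61} (2002), 289--333.

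\bibitem{L2} N. C. Leung, \emph{Mirror symmetry without corrections}, arXiv:math/0009235.

\bibitem{LL} N. C. Leung and C. Li, \emph{Hard Lefschetz actions in Riemannian geometry with special holonomy}, Math. Res. Lett. \textbf{15} (2008), 683--698. Numbering as in arXiv:0808.0393.

\bibitem{M} M.-L. Michelsohn, \emph{Clifford and spinor cohomology of K\"ahler manifolds}, Amer. J. Math. \textbf{102} (1980), 1083--1146.

\bibitem{OV} L. Ornea and M. Verbitsky, \emph{Supersymmetry and Hodge theory on Sasakian and Vaisman manifolds}, arXiv:1910.01621.

\bibitem{S} M. J. Slupinski, \emph{Functorial Hodge identities and quantization}, Trans. Amer. Math. Soc. \textbf{355} (2003), 2011--2046.

\bibitem{V1} M. Verbitsky, \emph{Action of the Lie algebra $SO(5)$ on the cohomology of a hyperk\"ahler manifold}, Funct. Anal. Appl. \textbf{24} (1990), 229--230.

\bibitem{V2} M. Verbitsky, \emph{Hyperk\"ahler manifolds with torsion, supersymmetry and Hodge theory}, arXiv:math/0112215.

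\end{thebibliography}

\end{document}
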